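\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{core}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\crank}{crank}

\begin{document}

\begin{center}
{\Large\bf Termwise Inequalities between\\[4pt]
the Rank and the Crank of Partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent {\bf Abstract.}
Let $N(m,n)$ and $M(m,n)$ count the partitions of $n$ with rank $m$ and with crank $m$, respectively. Confirming an observation of Bringmann and Mahlburg, Chen, Ji and Zang showed that the sum $D(m,n)=\sum_{r\geq m}(N(r,n)-M(r+1,n))$ is nonnegative for $m\geq 0$. We prove that each term of this sum is nonnegative. More precisely, $M(m+1,n)\leq N(m,n)\leq M(m+3,n+2)$ for all $m\geq 0$ and $n\geq 1$, and we find all cases of equality in the first inequality. We then determine every direction in which $D(m,n)$ is monotone: the inequality $D(m,n)\geq D(m+a,n+b)$ holds throughout if and only if $b\leq\min(a/2,2a)$. The same results are established for Garvan's $k$-rank and $(k+1)$-rank, for every $k$.

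\section{Introduction}

The purpose of this paper is to show that an inequality of Chen, Ji and Zang \cite{CJZ17} between the cumulation functions of the rank and the crank holds term by term. Dyson's rank \cite{Dyson} of a partition is its largest part minus its number of parts. If a partition has $\omega$ ones, then its crank, due to Andrews and Garvan \cite{AG}, is its largest part when $\omega=0$. When $\omega>0$, it is the number of parts exceeding $\omega$, minus $\omega$.

Write $N(m,n)$ and $M(m,n)$ for the numbers of partitions of $n$ with rank $m$ and crank $m$. As usual, for $n=1$ the nonzero crank counts are taken to be $M(\pm1,1)=1$ and $M(0,1)=-1$. Both functions are even in $m$. Let $N(\leq m,n)$ and $M(\leq m,n)$ be the sums of $N(r,n)$ and $M(r,n)$ over $r\leq m$. The following inequalities were observed numerically by Bringmann and Mahlburg \cite{BM}.

\begin{thm}[Chen, Ji and Zang]\label{old}
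For $m<0$ and $n\geq 1$,
\begin{equation}\label{cjz}
N(\leq m,n)\leq M(\leq m,n)\leq N(\leq m+1,n).
\end{equation}
\end{thm}

The first inequality is equivalent to a conjecture of Andrews, Dyson and Rhoades \cite{ADR}, and was proved in \cite{CJZ15}. The second is the main theorem of \cite{CJZ17}. By symmetry, it says that
\begin{equation}\label{sum}
\sum_{r\geq m}\bigl(N(r,n)-M(r+1,n)\bigr)\geq 0\qquad(m\geq 0).
\end{equation}
For fixed $m$, Mao \cite{Mao} had shown that this sum is asymptotic to $\pi p(n)/(4\sqrt{6n})$, where $p(n)$ is the partition function. Liu and Zhou \cite{LZ} later obtained uniform asymptotic formulas for differences of rank and crank counts.

Much is known about the individual counts when one statistic is considered at a time. Chan and Mao \cite{CM} proved that $N(m,n)\geq N(m+2,n)$ for $m\geq0$. Apart from small $n$ and extreme $m$, the crank and the rank are unimodal, by Ji and Zang \cite{JZ} and Bringmann, Man and Rolen \cite{BMR}, and log-concave, by Mao, Shi and Zhu \cite{MSZ} and Mao and Shi \cite{MS}. Our first result compares the two statistics, with no exceptional values.

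\begin{thm}\label{main}
For $m\geq 0$ and $n\geq 1$,
\begin{equation}\label{local}
M(m+1,n)\leq N(m,n)\leq M(m+3,n+2).
\end{equation}
Equality holds in the first inequality if and only if $n\leq 2m+2$, or $n=2m+5$, or $(m,n)$ is $(0,6)$ or $(0,8)$.
\end{thm}

Summing the first inequality gives \eqref{sum}. The case $n=13$ is shown in Table \ref{tab}. The range of $m$ cannot be extended to $-1$, since $M(0,3)>N(-1,3)$. Also, the first inequality in \eqref{cjz} does not hold term by term, since $N(-2,13)>M(-2,13)$.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccccc}
$m$&0&1&2&3&4&5&6\\ \hline
$M(m+1,13)$&8&7&7&5&6&3&4\\
$N(m,13)$&11&8&9&7&6&4&4\\
$M(m+3,15)$&12&9&9&7&6&4&4
\end{tabular}
\caption{The inequalities \eqref{local} for $n=13$.}\label{tab}
\end{table}

Theorem \ref{old} yields a re-ordering $\tau_n$ of the partitions of $n$ for which $|\crank(\lambda)|-|\rank(\tau_n(\lambda))|$ is always $0$ or $1$, see \cite{BM,CJZ17}. Theorem \ref{main} allows us to prescribe the difference exactly outside two central classes.

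\begin{core}\label{cor}
For $n>1$, there is a re-ordering $\pi_n$ of the partitions of $n$ such that
$|\crank(\lambda)|-|\rank(\pi_n(\lambda))|=1$
whenever $\crank(\lambda)\neq 0,-1$.
\end{core}

The crank and the rank are the first two of Garvan's $k$-ranks \cite{Garvan94}. Put $(x)_n=\prod_{i=0}^{n-1}(1-xq^i)$. For $k\geq1$ and $m\geq 0$, the $k$-rank counts $N_k(m,n)$ are given by
\begin{equation}\label{gf}
\cN_k(m):=\sum_{n}N_k(m,n)q^n=\frac1{(q)_\infty}\sum_{j\geq1}(-1)^{j-1}q^{(k-1)j^2+\binom j2+mj}(1-q^j).
\end{equation}
For $n\geq1$ we have $N_1(m,n)=M(m,n)$ and $N_2(m,n)=N(m,n)$. Theorem \ref{main} extends to the whole family.

\begin{thm}\label{maink}
For $k\geq2$, $m\geq0$ and $n\geq1$,
\[
N_k(m+1,n)\leq N_{k+1}(m,n)\leq N_k(m+3,n+2).
\]
Equality holds in the first inequality if and only if $n\leq 2m+4k-2$ or $n=2m+4k+1$.
\end{thm}

For $m\geq 0$ and any integer $n$, define
\[
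D_k(m,n)=\sum_{r\geq m}\bigl(N_{k+1}(r,n)-N_k(r+1,n)\bigr),
\]
which vanishes for $n\leq0$. Thus \eqref{sum} states that $D_1(m,n)$ is nonnegative, and Theorems \ref{main} and \ref{maink} show that $D_k(m,n)$ decreases to zero as $m$ grows. The next theorem gives all directions in which $D_k$ is monotone.

\begin{thm}\label{cone}
Let $k\geq1$, and let $a$ and $b$ be integers. The inequality
\begin{equation}\label{shift}
D_k(m,n)\geq D_k(m+a,n+b)
\end{equation}
holds for all $m\geq\max(0,-a)$ and all integers $n$ if and only if $b\leq\min(a/2,\,2a)$.
\end{thm}

The proofs use only manipulations of $q$-series and require no machine computation. In Section 2 we prove Theorem \ref{main} by working with sums over Durfee rectangles, the decomposition on which \cite{CJZ15,CJZ17} are based. In Section 3 we prove Theorem \ref{maink} by reducing it to finite analogues. Section 4 contains the proofs of Theorem \ref{cone} and Corollary \ref{cor}.

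\section{Proof of Theorem \ref{main}}

We write $F\succeq G$, or $G\preceq F$, if the series $F-G$ has nonnegative coefficients. This relation is preserved under multiplication by a series with nonnegative coefficients. We use the notation
\[
\Pi(a,b)=\prod_{a\leq i\leq b}(1-q^i),\qquad [n]=\frac{1-q^n}{1-q},\qquad \qb ni=\frac{(q)_n}{(q)_i(q)_{n-i}}.
\]
An empty product is $1$, and $\qb ni=0$ unless $0\leq i\leq n$.

We begin with a reformulation that applies to every $k\geq1$. By \eqref{gf},
\begin{equation}\label{Dgf}
\cD_k(m):=\sum_nD_k(m,n)q^n=\frac1{(q)_\infty}\sum_{j\geq2}(-1)^jq^{(k-1)j^2+\binom j2+(m+1)j}\bigl(1-q^{j(j-1)}\bigr).
\end{equation}
All our results will follow from three inequalities, for $m\geq0$:
\begin{align}
\cD_k(m)&\succeq\cD_k(m+1),\tag{I}\label{I}\\
\cD_k(m)&\succeq q\,\cD_k(m),\tag{II}\label{II}\\
q\,\cD_k(m)&\succeq\cD_k(m+2).\tag{III}\label{III}
\end{align}
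From \eqref{Dgf} we have
\begin{equation}\label{lower}
\cN_{k+1}(m)-\cN_k(m+1)=\cD_k(m)-\cD_k(m+1)=q^{2m+4k-1}\bigl(1+q+O(q^3)\bigr).
\end{equation}
Moreover,
\begin{align}
\cN_k(m+3)-q^2\cN_{k+1}(m)
&=\frac1{(q)_\infty}\sum_{j\geq3}(-1)^{j-1}q^{(k-1)j^2+\binom j2+(m+3)j}(1-q^j)\bigl(1-q^{(j-1)(j-2)}\bigr)\nonumber\\
&=q^{m+k+2}\bigl(\cD_k(m+2k+1)-q\,\cD_k(m+2k+2)\bigr),\label{upper}
\end{align}
where the last step replaces $j$ by $j+1$. So \eqref{I} gives the lower bound for $N_{k+1}(m,n)$, and \eqref{I} and \eqref{II} together give the upper bound. Inequality \eqref{III} is needed for Theorem \ref{cone}.

In the rest of this section we treat $k=1$. We first record a classical transformation.

\begin{lem}\label{trans}
For $A,B,s\geq0$ and $w\geq1$,
\begin{equation}\label{rho}
\sum_{i\geq0}q^{wi}\qb{A+s+i}{A}\qb{B+i}{B}
=\sum_{\rho=0}^A\qb{A+s}{\rho+s}\qb{B+\rho}{\rho}\frac{q^{\rho(\rho+s+w)}}{\Pi(w,B+\rho+w)}.
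\end{equation}
\end{lem}

\begin{proof}
Insert the $q$-Vandermonde identity
\begin{equation}\label{vdm}
\qb{A+s+i}{A}=\sum_\rho q^{\rho(\rho+s)}\qb{A+s}{\rho+s}\qb i\rho .
\end{equation}
Then use $\qb i\rho\qb{B+i}{B}=\qb{B+\rho}{\rho}\qb{B+i}{B+\rho}$, and sum over $i\geq\rho$ by the $q$-binomial theorem.
\end{proof}

Let $F_w(A,B)$ denote the series \eqref{rho} with $s=0$. Suppose that $w\leq v\leq B+1$. Since $\qb{B+\rho}{\rho}=\Pi(B+1,B+\rho)/(q)_\rho$, each term with $\rho\geq1$ in $\Pi(w,v-1)F_w(A,B)$ is $1/(1-q)$ times a series with nonnegative coefficients. Keeping only the term $\rho=0$, we get
\begin{equation}\label{drop}
(1-q^e)\,\Pi(w,v-1)F_w(A,B)\succeq\frac{1-q^e}{\Pi(v,B+w)}\qquad(e\geq1,\ w\leq v\leq B+1).
\end{equation}

For $c,w\geq1$ and $m\geq0$, define
\[
\sigma_c(m)=\sum_{A\geq0}\frac{q^{A(A+m+c)}}{(q)_A(q)_{A+m}},\qquad
Z_{c,w}(m)=\sum_{A\geq0}q^{A(A+m+c)}F_w(A,A+m).
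\]
The series $\sigma_c$ will describe the crank, and the series $Z_{c,w}$ will describe the rank.

\begin{lem}\label{rec}
For $c\geq1$ and $m\geq0$,
\begin{align}
\sigma_c(m+1)&=\sigma_{c+1}(m)+q^{m+1}\sigma_{c+1}(m+1),\label{s0}\\
\sigma_c(m)-q^c\sigma_c(m+1)&=(1-q^c)\sigma_{c+1}(m),\label{s1}\\
\sigma_c(m+1)-\sigma_c(m)&=q^{m+1}(1-q^c)\sigma_{c+1}(m+1).\label{s2}
\end{align}
Furthermore, for $w\geq0$, with every series evaluated at $m$,
\begin{equation}\label{star}
Z_{c,w+1}=(1-q^w)Z_{c,w}+q^{m+1}(q^w-q^c)Z_{c+2,w+1}+q^{m+c+1}Z_{c+2,w+2}.
\end{equation}
For $w=0$, the term $(1-q^w)Z_{c,w}$ is to be read as $\sigma_c$.
\end{lem}

\begin{proof}
Inserting $1=(1-q^{A+m+1})+q^{A+m+1}$ in $\sigma_c(m+1)$ gives \eqref{s0}. Inserting $1=q^A+(1-q^A)$ in $\sigma_c(m)$ gives
\[
\sigma_c(m)=\sigma_{c+1}(m)+q^{m+c+1}\sigma_{c+1}(m+1).
\]
Both \eqref{s1} and \eqref{s2} are linear combinations of these two relations.

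Let $t_i(A,B)=\qb{A+i}{A}\qb{B+i}{B}$, which is zero if $A=-1$. The identity
\[
(1-q^{A+i})(1-q^{B+i})-q^i(1-q^A)(1-q^B)=(1-q^i)(1-q^{A+B+i})
\]
shows that for $B\geq A\geq0$ and $i\geq1$,
\[
(1-q^i)\bigl(t_i(A,B)-q^it_i(A-1,B-1)\bigr)=(1-q^{A+B+i})\,t_{i-1}(A,B).
\]
Multiplying by $q^{wi}$ and summing over $i$, we find
\begin{align*}
F_{w+1}(A,B)={}&(1-q^w)F_w(A,B)+q^{A+B+w+1}F_{w+1}(A,B)\\
&-F_{w+1}(A-1,B-1)+F_{w+2}(A-1,B-1).
\end{align*}
When $w=0$, the first term on the right arises from a telescoping sum and is to be read as $\lim_{i\to\infty}t_i(A,B)=1/((q)_A(q)_B)$. Now put $B=A+m$, multiply by $q^{A(A+m+c)}$ and sum over $A$. Replacing $A$ by $A+1$ in the last two sums gives \eqref{star}.
\end{proof}

\begin{lem}\label{gfs}
For $m\geq0$,
\begin{align}
\cD_1(m)&=q^{2m+3}\bigl((1-q)Z_{3,1}(m+1)+qZ_{3,2}(m+1)\bigr),\label{g1}\\
\cN_2(m)-q\,\cN_1(m)&=q^{2m+2}\sum_{w=1}^3q^{w-1}\Pi(w,2)Z_{4,w}(m)\label{g2}\\
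&=q^{2m+2}\Pi(2,3)\sigma_4(m)+q^{3m+3}\sum_{w=1}^4q^{2w-2}[5-w]\,\Pi(w,3)Z_{6,w}(m).\label{g3}
\end{align}
\end{lem}

\begin{proof}
For the crank we have
\begin{equation}\label{crank}
\cN_1(m)=q^m(1-q)\sigma_2(m),\qquad \sum_{r\geq m}\cN_1(r)=q^m\sigma_1(m).
\end{equation}
The first formula is due to Garvan, see \cite[Theorem 2.1]{JZ}. The second follows from it by \eqref{s1} with $c=1$.

For the rank, classify partitions by their largest part $\ell+m+1$. Remove the first row and column if the rank is to be $m$, and only the first row if it is to be at least $m$. This gives
\begin{equation}\label{rank}
\cN_2(m)=\sum_{\ell\geq0}q^{2\ell+m+1}\qb{2\ell+m}{\ell},\qquad
\sum_{r\geq m}\cN_2(r)=\sum_{\ell\geq0}q^{\ell+m+1}\qb{2\ell+m+1}{\ell}.
\end{equation}
By \eqref{vdm}, $\qb{2\ell+m}{\ell}=\sum_{A+i=\ell}q^{A(A+m)}t_i(A,A+m)$. Hence the two series in \eqref{rank} equal $q^{m+1}Z_{2,2}(m)$ and $q^{m+1}Z_{1,1}(m+1)$.

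It follows that $\cD_1(m)=q^{m+1}(Z_{1,1}(m+1)-\sigma_1(m+1))$, so \eqref{g1} is the case $c=1$, $w=0$ of \eqref{star}. Likewise, $\cN_2(m)-q\,\cN_1(m)=q^{m+1}(Z_{2,2}-(1-q)\sigma_2)$. Thus \eqref{g2} follows from the cases
\begin{align*}
Z_{2,2}&=(1-q)Z_{2,1}+q^{m+2}(1-q)Z_{4,2}+q^{m+3}Z_{4,3},\\
Z_{2,1}&=\sigma_2+q^{m+1}(1-q^2)Z_{4,1}+q^{m+3}Z_{4,2}.
\end{align*}
Finally, put $X_0=(q)_2\sigma_4$ and $X_w=\Pi(w,2)Z_{4,w}$ for $w=1,2,3$. By \eqref{star} with $c=4$,
\begin{align*}
X_1-X_0&=q^m(q)_2\bigl(q(1-q^4)Z_{6,1}+q^5Z_{6,2}\bigr),\\
X_2-X_1&=q^m(1-q^2)\bigl(q^2(1-q^3)Z_{6,2}+q^5Z_{6,3}\bigr),\\
X_3-X_2&=q^m\bigl(q^3(1-q^2)Z_{6,3}+q^5Z_{6,4}\bigr).
\end{align*}
The sum in \eqref{g2} equals $[3]X_0+[3](X_1-X_0)+q[2](X_2-X_1)+q^2(X_3-X_2)$. Collecting terms gives \eqref{g3}.
\end{proof}

We now establish the three inequalities in turn.

\begin{pro}\label{p1}
Let $E(m)=q^{-2m-3}(\cN_2(m)-\cN_1(m+1))$. For $m\geq1$, every coefficient of $E(m)$ is positive, except that of $q^2$, which is zero. Every coefficient of $E(0)$ is positive, except those of $q^2$, $q^3$ and $q^5$, which are zero. In particular, \eqref{I} holds for $k=1$.
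\end{pro}

\begin{proof}
The coefficient of $q^2$ vanishes by \eqref{lower}. By \eqref{crank}, \eqref{s2} and \eqref{s0},
\[
\cN_1(m+1)-q\,\cN_1(m)=q^{2m+2}(q)_2\bigl(\sigma_4(m)+q^{m+1}\sigma_4(m+1)\bigr).
\]
Subtract this from \eqref{g3}. The terms involving $\sigma_4$ contribute $(q)_2\bigl((1+q)\sigma_4(m)-q^m\sigma_4(m+1)\bigr)$ to $E(m)$. Eliminating $\sigma_4(m)$ by \eqref{s2}, we arrive at
\begin{equation}\label{E}
E(m)=\sum_{A\geq0}q^{A(A+m+5)}W(A,A+m),
\end{equation}
where $W(A,B)=T(A,B)+q^BV(A,B)$ and
\begin{align*}
T(A,B)&=\frac{(q)_2\bigl(1+q-q^{B-A}-q^{B+1}(1+q)(1-q^4)\bigr)}{(q)_A(q)_{B+1}},\\
V(A,B)&=\sum_{w=1}^4q^{2w-2}[5-w]\,\Pi(w,3)F_w(A,B).
\end{align*}
If $B\geq2$, then $\Pi(w,3)$ cancels against the denominator of every term on the right of \eqref{rho}. Keeping only $\rho=0$ and $w\leq3$, we get
\begin{equation}\label{V}
V(A,B)\succeq\frac{[4]}{\Pi(4,B+1)}+\frac{q^2[3]+q^4[2]}{1-q^4}
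\succeq\frac{[4]}{\Pi(4,B+1)}+\frac{q^2}{1-q}\qquad(B\geq2).
\end{equation}

We first show that $W(A,B)\succeq0$ for $B\geq A\geq1$. If $B\geq3$, then $T(A,B)$ is the product of $1/\bigl(\Pi(2,A)(1-q^3)\Pi(5,B+1)\bigr)$ and
\[
\frac{[B-A]}{1-q^4}+\frac1{1-q}\Bigl(\frac q{1-q^4}-q^{B+1}(1+q)\Bigr)\succeq\frac{q+q^5-q^{B+1}-q^{B+2}}{1-q}\succeq0.
\]
If $B=2$, then
\[
T(1,2)=[4]+\frac{q^8}{(1-q)(1-q^3)}\succeq0,\qquad
T(2,2)=\frac q{1-q}-\frac{q^6}{1-q^3}+\frac{q^9}{(q)_3}\succeq0.
\]
In these cases \eqref{V} gives $W(A,B)\succeq 0$, and it also gives $W(1,2)\succeq1/(1-q)$. If $B=1$, then $F_w(1,1)=(1+q^{w+1})/\Pi(w,w+2)$ by \eqref{rho}, so $V(1,1)\succeq[4](1+q^2)+q^2[3]$. Since $T(1,1)=q-q^3-q^4-q^5+q^7/(1-q)$, we obtain
\begin{equation}\label{W11}
W(1,1)\succeq q+\frac q{1-q}.
\end{equation}

It remains to bring in the term $A=0$ of \eqref{E}, for which $F_w(0,m)=1/\Pi(w,m+w)$.

\medskip\noindent Case 1: $m\geq3$. We have
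\[
T(0,m)=\frac{(1+q)(1-q^m)+q^{m+6}}{\Pi(3,m+1)}-\frac{q^{m+2}}{\Pi(4,m+1)}.
\]
Hence, by \eqref{V},
\[
W(0,m)\succeq\frac{(1+q)(1-q^m)}{\Pi(3,m+1)}+\frac{q^m}{1-q}\succeq1+q+\frac{q^3}{1-q}.
\]

\noindent Case 2: $m=2$. Here $T(0,2)=1+q-q^2-q^5+q^7/(1-q^3)$. Again \eqref{V} yields $W(0,2)\succeq1+q+q^3/(1-q)$.

\medskip\noindent Case 3: $m=1$. Here $T(0,1)=1-q^2-q^3+q^6+q^7$, and
\[
V(0,1)\succeq[4](1-q^3)+q^2[3]+q^4[2]+q^6=1+q+2q^2+q^3+q^4.
\]
Thus $W(0,1)+q^7W(1,2)\succeq1+q+q^3/(1-q)$.

\medskip\noindent Case 4: $m=0$. Here
\[
T(0,0)=-q^2+q^4+q^5+q^6-q^7-q^8,\qquad V(0,0)=1+q+q^2-q^5+q^8+\frac{q^{10}}{1-q^4}.
\]
Therefore $W(0,0)=1+q+q^4+q^6-q^7+q^{10}/(1-q^4)$, and $E(0)=1+q+q^4+O(q^6)$. By \eqref{W11},
\[
W(0,0)+q^6W(1,1)\succeq1+q+q^4+\frac{q^6}{1-q}.
\]
In each case the omitted terms of \eqref{E} have nonnegative coefficients, and the proposition follows.
\end{proof}

For the other two inequalities we use
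\[
\frac{1-q}{\Pi(3,5)}=\frac1{1-q^{12}}\Bigl(1-q+\frac{q^3}{1-q^5}\Bigr)\succeq\frac{1-q+q^3+q^{13}}{1-q^{12}}\succeq1-q+q^3.
\]
Dividing by $1-q^2$, or multiplying by $1+q$, we deduce that
\begin{equation}\label{small}
\frac{1-q}{\Pi(2,5)}\succeq-q,\qquad\frac{1-q^2}{\Pi(3,5)}\succeq-q^2.
\end{equation}
The first of these is also contained in \cite[Theorem 3.1]{JZ}.

\begin{pro}\label{p2}
Inequality \eqref{II} holds for $k=1$.
\end{pro}

\begin{proof}
By \eqref{g1},
\[
(1-q)\cD_1(m)=q^{2m+3}\sum_{A\geq0}q^{A(A+m+4)}S(A,A+m+1),
\]
where $S(A,B)=(1-q)\bigl((1-q)F_1(A,B)+qF_2(A,B)\bigr)$. By \eqref{drop} with $v=2$,
\[
S(A,B)\succeq P_B:=\frac{1-q}{\Pi(2,B+1)}+\frac{q(1-q)}{\Pi(2,B+2)}=\frac1{\Pi(3,B+1)}+\frac{q^{B+3}(1-q)}{\Pi(2,B+2)}.
\]
If $B\geq3$, then $1/\Pi(3,4)\succeq q^6/(1-q)$ and \eqref{small} give
\[
P_B\succeq\frac{q^6}{(1-q)\Pi(6,B+1)}-\frac{q^{B+4}}{\Pi(6,B+2)}\succeq0.
\]
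This settles $m\geq2$. Since $(1-q)/\Pi(2,3)=(1-q+q^2)/(1-q^6)$, we also have
\[
P_1\succeq-\frac{q^5}{1-q^6},\qquad
P_2\succeq\frac1{1-q^3}-\frac{q^6}{(1-q^4)(1-q^6)}\succeq1-\frac{q^{10}}{(1-q^4)(1-q^6)}.
\]
Retaining the term $\rho=1$ of $F_1(1,B)$ in the derivation of \eqref{drop} shows that
\[
S(1,B)\succeq P_B+\frac{q^2}{\Pi(2,B)(1-q^{B+2})}.
\]
For $m=1$ and $m=0$, respectively, the terms $A=0$ and $A=1$ therefore add up to
\begin{align*}
S(0,2)+q^6S(1,3)&\succeq\frac{q^8}{(1-q^2)(1-q^3)}-\frac{q^{10}}{(1-q^4)(1-q^6)}\succeq0,\\
S(0,1)+q^5S(1,2)&\succeq\frac{q^7}{(1-q^2)(1-q^4)}-\frac{q^{11}}{(1-q^4)(1-q^6)}\succeq0.
\end{align*}
All remaining terms have $B\geq3$.
\end{proof}

\begin{pro}\label{p3}
Inequality \eqref{III} holds for $k=1$.
\end{pro}

\begin{proof}
Put $\nu=m+2$ and
\[
\beta_\ell=\qb{2\ell+\nu-1}{\ell}-\qb{2\ell+\nu-1}{\ell-1}=\frac{q^\ell(1-q^\nu)}{1-q^{2\ell+\nu}}\qb{2\ell+\nu}{\ell}.
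\]
By the $q$-hook length formula \cite[Corollary 7.21.5]{Stanley}, $\beta_\ell$ enumerates standard Young tableaux of shape $(\ell+\nu-1,\ell)$ by major index. So $\beta_\ell\succeq0$, and \eqref{rank} gives
\[
q\sum_{r\geq m}\cN_2(r)-\sum_{r\geq m+2}\cN_2(r)=\sum_{\ell\geq0}q^{\ell+\nu}\beta_\ell
\succeq\sum_{\ell\geq0}q^{\ell+\nu}(1-q^{2\ell+\nu})\beta_\ell=\frac{1-q^\nu}{q}\,\cN_2(\nu).
\]
By \eqref{crank}, \eqref{s1} and \eqref{s2},
\[
q\sum_{r\geq m+1}\cN_1(r)-\sum_{r\geq m+3}\cN_1(r)=q^\nu\bigl(\sigma_1(\nu-1)-q\sigma_1(\nu+1)\bigr)=(1-q^\nu)\cN_1(\nu).
\]
Thus it suffices to show that $(1-q^\nu)(\cN_2(\nu)-q\,\cN_1(\nu))\succeq0$. By \eqref{g2} and \eqref{drop} with $v=3$, this reduces to
\begin{equation}\label{three}
(1-q^\nu)\Bigl(\frac1{\Pi(3,B+1)}+\frac q{\Pi(3,B+2)}+\frac{q^2}{\Pi(3,B+3)}\Bigr)\succeq0\qquad(B\geq\nu).
\end{equation}
If $\nu\geq3$, then $1-q^\nu$ occurs in each denominator. If $\nu=2$, the left-hand side equals
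\[
\frac{1+q}{\Pi(4,B+1)}+\frac{q^{B+3}(1+q)}{\Pi(4,B+2)}+\frac{q^{2B+8}(1-q^2)}{\Pi(3,B+3)}.
\]
In view of \eqref{small}, it is enough to check that
\[
\frac{q^{B+3}(1+q)}{\Pi(4,B+2)}\succeq\frac{q^{2B+10}}{\Pi(6,B+3)}.
\]
For $B=2$ this reads $q^5(1+q)/(1-q^4)\succeq q^{14}$, which is true. For $B\geq3$ it follows from
$(1+q)/\Pi(4,5)\succeq q^8/(1-q)\succeq q^{B+7}/(1-q^{B+3})$. This proves \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality and its equality cases are Proposition \ref{p1}. The second inequality follows from \eqref{upper} and Propositions \ref{p1} and \ref{p2}.
\end{proof}

\section{Proof of Theorem \ref{maink}}

Throughout this section, $k\geq2$. We pass to finite analogues by means of the Bailey chain, as Garvan \cite{Garvan11} did in comparing rank and crank moments; see also Eyyunni, Maji and Sood \cite{EMS}. A special case of Bailey's lemma \cite{Andrews} is
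\[
\sum_{L=j}^n\frac{q^{L^2}}{(q)_{n-L}(q)_{L-j}(q)_{L+j}}=\frac{q^{j^2}}{(q)_{n-j}(q)_{n+j}}.
\]
Iterating this identity and letting the last index tend to infinity, we get
\begin{equation}\label{bailey}
\frac{q^{(k-1)j^2}}{(q)_\infty}=\sum_{L\geq j}\frac{\gamma_L}{(q)_{L-j}(q)_{L+j}},\qquad
\gamma_L=\sum_{n_1\geq\cdots\geq n_{k-1}=L}\frac{q^{n_1^2+\cdots+n_{k-1}^2}}{(q)_{n_1-n_2}\cdots(q)_{n_{k-2}-n_{k-1}}}.
\end{equation}
Note that $\gamma_L\succeq q^{(k-1)L^2}$. By \eqref{Dgf},
\begin{equation}\label{dL}
\cD_k(m)=\sum_{L\geq2}\gamma_Ld_L(m),\qquad
d_L(m)=\sum_{j=1}^L\frac{(-1)^jq^{\binom j2+(m+1)j}(1-q^{j(j-1)})}{(q)_{L-j}(q)_{L+j}}.
\end{equation}
We shall prove \eqref{I}--\eqref{III} for each $d_L$ separately.

Fix $L$. For $1\leq u,v\leq L+1$, let $K(u,v;m)$ be the coefficient of $z^m$ in
\begin{equation}\label{prod}
\prod_{i=u}^L\frac1{1-zq^i}\prod_{i=v}^L\frac1{1-q^i/z},
\end{equation}
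expanded in powers of $q$. Put $G_h(m)=K(h,h;m)$ and $H_h(m)=K(h+1,h;m)$. All these series have nonnegative coefficients.

For $u\leq L$ and $m\geq0$, write $K(u,v;m)$ as a Cauchy integral over $|z|=1$, with $0<|q|<1$, and expand the contour to infinity. The residues at $z=q^{-j}$ give
\begin{equation}\label{pf}
K(u,v;m)=\sum_{j=1}^L\frac{(-1)^{j-1}q^{\binom j2+mj}(1-q^j)}{(q)_{L-j}(q)_{L+j}}\,(q^{1-j})_{u-1}(q^{1+j})_{v-1}.
\end{equation}
The following expansions are analogous to the spt-crank expansion of Andrews, Garvan and Liang \cite{AGL}.

\begin{lem}\label{exp}
For $L\geq2$ and $m\geq0$,
\begin{align}
d_L(m)&=\sum_{h=1}^{L-1}\frac{q^h}{(q)_h}H_h(m+1),\label{e1}\\
d_L(m)-d_L(m+1)&=\sum_{h=2}^L\frac{q^h}{(q)_{h-1}}G_h(m)-H_1(m+1).\label{e2}
\end{align}
\end{lem}

\begin{proof}
The $q$-Chu--Vandermonde sum \cite[(II.6)]{GR} gives
\[
\sum_{h\geq0}\frac{(q^{1-j})_h(x)_h\,q^h}{(q)_h}=x^{j-1}\qquad(j\geq1).
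\]
Taking $x=q^j$ and $x=q^{j+1}$, we obtain
\begin{align*}
q^{j(j-1)}-1&=(1-q^j)\sum_{h\geq1}\frac{q^h}{(q)_h}(q^{1-j})_h(q^{1+j})_{h-1},\\
q^{j^2}-q^j&=\sum_{h\geq2}\frac{q^h}{(q)_{h-1}}(q^{1-j})_{h-1}(q^{1+j})_{h-1}-q^j(1-q^{1-j}).
\end{align*}
Substitute these into $d_L(m)$ and $d_L(m)-d_L(m+1)$, respectively, and apply \eqref{pf}.
\end{proof}

The next lemma rests on the standard path-switching argument for $q$-log-concavity; compare Sagan \cite{Sagan}.

\begin{lem}\label{switch}
For $1\leq h\leq L-1$ and $m\geq1$, we have $K(h+2,h;m)\preceq q^mG_{h+1}(m)$.
\end{lem}

\begin{proof}
Put $r=L-h-1$. If $r=0$, the left-hand side vanishes. For $r\geq1$, the $q$-binomial theorem gives
\begin{align}
G_{h+1}(m)&=\sum_{i\geq0}q^{(h+1)(m+2i)}\qb{r+m+i}{r}\qb{r+i}{r},\label{G}\\
K(h+2,h;m)&=q^m\sum_{i\geq0}q^{(h+1)(m+2i)}\qb{r-1+m+i}{r-1}\qb{r+1+i}{r+1}.\nonumber
\end{align}
Consider lattice paths with north and east steps, where an east step at height $y$ has weight $q^y$. The second product of Gaussian coefficients enumerates pairs of paths
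\[
(0,0)\to(r-1,m+i),\qquad(-1,0)\to(r,i).
\]
Two such paths must meet. Exchanging their tails at the first common point is a weight-preserving injection into the pairs of paths $(-1,0)\to(r-1,m+i)$ and $(0,0)\to(r,i)$. These are enumerated by the first product.
\end{proof}

\begin{pro}\label{finite}
For $L\geq2$ and $m\geq0$,
\[
d_L(m)\succeq d_L(m+1),\qquad d_L(m)\succeq q\,d_L(m),\qquad q\,d_L(m)\succeq d_L(m+2).
\]
\end{pro}

\begin{proof}
The second inequality is immediate from \eqref{e1}. For the third, multiply the product \eqref{prod} defining $H_h$ by $q^h(qz-1/z)=(1-q^h/z)-(1-zq^{h+1})$. Together with Lemma \ref{switch}, this gives
\[
q^h\bigl(qH_h(m+1)-H_h(m+3)\bigr)=G_{h+1}(m+2)-K(h+2,h;m+2)\succeq(1-q^{m+2})G_{h+1}(m+2).
\]
Since $(1-q^{m+2})/(q)_h\succeq0$, the third inequality follows from \eqref{e1}.

We turn to the first inequality. From the definition,
\begin{equation}\label{L2}
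d_2(m)-d_2(m+1)=\frac{q^{2m+3}(1+q)}{(1-q^3)(1-q^4)},
\end{equation}
so we may assume that $L\geq3$. Put $s=m+1$, and let $1\leq h\leq L-1$. The identity $1-q^{2h+1}=(1-zq^{h+1})+zq^{h+1}(1-q^h/z)$ gives
\[
(1-q^{2h+1})H_h(s)=K(h+2,h;s)+q^{h+1}G_{h+1}(m).
\]
Also, $G_{h+1}(s)=q^{h+1}G_{h+1}(m)+H_{h+1}(s)$. Hence Lemma \ref{switch} yields
\[
H_h(s)\preceq\frac{q^{h+1}(1+q^s)G_{h+1}(m)+q^sH_{h+1}(s)}{1-q^{2h+1}}.
\]
Iterating, and using $H_L(s)=0$, we get
\begin{equation}\label{H1}
H_1(s)\preceq\sum_{h=2}^Lq^hc_hG_h(m),\qquad c_h=\frac{q^{s(h-2)}(1+q^s)}{(1-q^3)(1-q^5)\cdots(1-q^{2h-1})}.
\end{equation}

We claim that $c_h\preceq1/(q)_{h-1}$ for $h\geq3$. The coefficient of $q^n$ in
\[
\frac{q^{s(h-2)}(1+q^s)}{(1-q^3)(1-q^5)}
\]
is at most $1$ for $n\leq1$, and at most $2\lfloor n/15\rfloor+2\leq\lfloor n/2\rfloor+1$ for $n\geq2$. So this series is $\preceq1/(q)_2$. The claim follows on applying
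\[
\frac1{(1-q)(1-q^{2i+1})}\preceq\frac1{(1-q)(1-q^i)}
\]
successively for $3\leq i\leq h-1$.

By \eqref{e2}, \eqref{H1} and the claim,
\begin{equation}\label{left}
d_L(m)-d_L(m+1)\succeq q^2\Bigl(\frac1{1-q}-c_2\Bigr)G_2(m)=\frac{q^3(1+q-q^m)}{1-q^3}\,G_2(m).
\end{equation}
It remains to show that the right-hand side has nonnegative coefficients.

\medskip\noindent Case 1: $m\neq2$. We have $(1-q^4)G_2(m)\succeq0$, because
\[
\frac{1-q^4}{(1-zq^2)(1-q^2/z)}=\sum_{i\in\mathbb Z}q^{2|i|}z^i.
\]
One of $m$ and $m-1$ has the form $3x+4y$ with integers $x,y\geq0$. Since $1-q^{3x+4y}=(1-q^{3x})+q^{3x}(1-q^{4y})$, we get $(1+q-q^m)/\Pi(3,4)\succeq0$, as required.

\medskip\noindent Case 2: $m=2$. Put $r=L-2\geq1$. By \eqref{G} and Lemma \ref{trans},
\[
\frac{G_2(2)}{1-q^3}=\sum_{\rho=0}^r\qb{r+2}{\rho+2}\qb{r+\rho}{\rho}\frac{q^{\rho(\rho+6)+4}}{\Pi(3,r+\rho+4)}.
\]
For $\rho=0$, write $\qb{r+2}{2}=\Pi(3,r+2)/(q)_r$. For $\rho\geq1$ and $r\geq2$, write $\qb{r+\rho}{\rho}=\Pi(r+1,r+\rho)/(q)_\rho$. In both situations the summand is $1/(1-q)$ times a series with nonnegative coefficients, so it stays nonnegative after multiplication by $1+q-q^2$. The only other summand has $r=\rho=1$. It contains the factor $(1+q)/(1-q^3)$, and $(1+q)(1+q-q^2)=2q+(1-q^3)$. So the right-hand side of \eqref{left} has nonnegative coefficients in this case too.
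\end{proof}

\begin{proof}[Proof of Theorem \ref{maink}]
By \eqref{dL} and Proposition \ref{finite}, the inequalities \eqref{I}--\eqref{III} hold for $k\geq2$. Both bounds now follow from \eqref{lower} and \eqref{upper}. Keeping only the term $L=2$ and using \eqref{L2}, we have
\[
\cN_{k+1}(m)-\cN_k(m+1)\succeq\frac{q^{2m+4k-1}(1+q)}{(1-q^3)(1-q^4)}\succeq q^{2m+4k-1}\Bigl(1+q+\frac{q^3}{1-q}\Bigr).
\]
Comparison with \eqref{lower} gives the equality cases.
\end{proof}

\section{Proofs of Theorem \ref{cone} and Corollary \ref{cor}}

In this section we derive a fourth inequality from the upper bounds in Theorems \ref{main} and \ref{maink}. We then show that the four inequalities generate all those of the form \eqref{shift}.

\begin{lem}\label{four}
For $k\geq1$ and $m\geq0$, we have $\cD_k(m+1)\succeq q^2\cD_k(m)$.
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{two}
\cN_k(m)\succeq\cN_k(m+2)\qquad(k\geq2,\ m\geq0),
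\end{equation}
which for $k=2$ is the inequality of Chan and Mao \cite{CM}. Indeed, \eqref{bailey} and \eqref{pf} show that $\cN_k(m)$ is the coefficient of $z^m$ in $\sum_{L\geq1}\gamma_L/((zq)_L(q/z)_L)$. Put $\chi_c=z^c+z^{c-2}+\cdots+z^{-c}$. Then
\[
\frac1{(1-zq^i)(1-q^i/z)}=\sum_{c\geq0}q^{ic}\chi_c,\qquad
\chi_c\chi_d=\chi_{c+d}+\chi_{c+d-2}+\cdots+\chi_{|c-d|}.
\]
Hence the coefficient of each power of $q$ is a sum of polynomials $\chi_c$. For $m\geq0$, any $\chi_c$ containing $z^{m+2}$ also contains $z^m$. This proves \eqref{two}.

Now let $k\geq1$ and $r=m+4k-4$. Using \eqref{Dgf} and replacing $j$ by $j+2$, we find
\[
\cD_k(m+1)-q^2\cD_k(m)=q^{2m+4k+1}\bigl(\cN_k(r+3)-q^2\cN_{k+1}(r+6)\bigr).
\]
By \eqref{upper}, \eqref{I}, \eqref{II} and \eqref{two}, we have $\cN_k(r+3)\succeq q^2\cN_{k+1}(r)\succeq q^2\cN_{k+1}(r+6)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
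Inequalities \eqref{I}, \eqref{II}, \eqref{III} and Lemma \ref{four} are the cases
\[
(a,b)=(1,0),\quad(0,-1),\quad(2,1),\quad(-1,-2)
\]
of \eqref{shift}. Suppose that $b\leq\min(a/2,2a)$. If $a\geq0$, apply the step $(2,1)$ exactly $\lfloor a/2\rfloor$ times, followed by $(1,0)$ if $a$ is odd. If $a<0$, apply the step $(-1,-2)$ exactly $-a$ times. In either case, steps $(0,-1)$ then lead to $(a,b)$, and the first argument of $D_k$ stays nonnegative throughout. This proves sufficiency.

Conversely, assume that \eqref{shift} always holds, and fix $m\geq\max(0,-a)$. By \eqref{Dgf}, the series $\cD_k(m)$ begins with $q^{2m+4k-1}$. Choose $n$ so that $n+b=2(m+a)+4k-1$. Then $D_k(m,n)\geq1$, which forces $n\geq2m+4k-1$, that is, $b\leq2a$.

To see that $2b\leq a$, let $q=e^{-t}$ with $t\to0^+$. For fixed $\alpha>0$ and real $\beta$, put $f(x)=e^{-t(\alpha x^2+\beta x)}$. The Euler--Boole summation formula gives
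\begin{align*}
\sum_{j\geq0}(-1)^jf(j)&=\frac{f(0)}2-\frac{f'(0)}4+\frac{f'''(0)}{48}-\frac{f^{(5)}(0)}{480}+O\Bigl(\int_0^\infty|f^{(7)}(x)|\,dx\Bigr)\\
&=\frac12+\frac{\beta t}4+\frac{\alpha\beta t^2}8+O(t^3).
\end{align*}
Taking $\alpha=k-\frac12$ and $\beta=m-\frac12$, we obtain from \eqref{gf}
\[
(q)_\infty\sum_{r\geq m}\cN_k(r)=\frac12-\frac{(2m-1)t}8-\frac{(2k-1)(2m-1)t^2}{32}+O(t^3).
\]
Hence $(q)_\infty\cD_k(m)=t/4+(k-m)t^2/8+O(t^3)$, and
\[
\cD_k(m)-q^{-b}\cD_k(m+a)=\frac{(a-2b)t^2+O(t^3)}{8\,(q)_\infty}.
\]
If $2b>a$, this is negative for small $t$, which contradicts \eqref{shift}. Thus $2b\leq a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, for each $c\geq1$ there is an injection from the partitions of $n$ with crank $c$ to those with rank $c-1$. By symmetry, for each $c\leq-2$ there is an injection from those with crank $c$ to those with rank $c+1$. The target ranks are distinct, so these maps combine into a single injection. Any extension of it to a bijection on the partitions of $n$ is a re-ordering $\pi_n$ with the required property.
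\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Andrews} G.E. Andrews, Multiple series Rogers--Ramanujan type identities, Pacific J. Math. 114 (1984) 267--283.

\bibitem{ADR} G.E. Andrews, F.J. Dyson and R.C. Rhoades, On the distribution of the spt-crank, Mathematics 1 (2013) 76--88.

\bibitem{AG} G.E. Andrews and F.G. Garvan, Dyson's crank of a partition, Bull. Amer. Math. Soc. 18 (1988) 167--171.

\bibitem{AGL} G.E. Andrews, F.G. Garvan and J. Liang, Combinatorial interpretations of congruences for the spt-function, Ramanujan J. 29 (2012) 321--338.

\bibitem{BM} K. Bringmann and K. Mahlburg, Inequalities between ranks and cranks, Proc. Amer. Math. Soc. 137 (2009) 2567--2574.

\bibitem{BMR} K. Bringmann, S.H. Man and L. Rolen, Unimodality of ranks and a proof of Stanton's conjecture, arXiv:2209.12239.

\bibitem{CM} S.H. Chan and R. Mao, Inequalities for ranks of partitions and the first moment of ranks and cranks of partitions, Adv. Math. 258 (2014) 414--437.

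\bibitem{CJZ15} W.Y.C. Chen, K.Q. Ji and W.J.T. Zang, Proof of the Andrews--Dyson--Rhoades conjecture on the spt-crank, Adv. Math. 270 (2015) 60--96.

\bibitem{CJZ17} W.Y.C. Chen, K.Q. Ji and W.J.T. Zang, Nearly equal distributions of the rank and the crank of partitions, arXiv:1704.00882.

\bibitem{Dyson} F.J. Dyson, Some guesses in the theory of partitions, Eureka (Cambridge) 8 (1944) 10--15.

\bibitem{EMS} P. Eyyunni, B. Maji and G. Sood, An inequality between finite analogues of rank and crank moments, arXiv:1908.08660.

\bibitem{Garvan94} F.G. Garvan, Generalizations of Dyson's rank and non-Rogers--Ramanujan partitions, Manuscripta Math. 84 (1994) 343--359.

\bibitem{Garvan11} F.G. Garvan, Higher order spt-functions, Adv. Math. 228 (2011) 241--265.

\bibitem{GR} G. Gasper and M. Rahman, Basic Hypergeometric Series, 2nd ed., Cambridge University Press, 2004.

\bibitem{JZ} K.Q. Ji and W.J.T. Zang, Unimodality of the Andrews--Garvan--Dyson cranks of partitions, arXiv:1811.07321.

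\bibitem{LZ} Z.-G. Liu and N.H. Zhou, Uniform asymptotic formulas for the Fourier coefficients of the inverse of theta functions, arXiv:1903.00835.

\bibitem{MS} J. Mao and W. Shi, Log-concavity of rank and crank statistics for integer partitions, arXiv:2611.17357.

\bibitem{MSZ} J. Mao, W. Shi and B.-X. Zhu, Proof of two conjectures on the log-concavity of partition ranks and cranks, arXiv:2611.06757.

\bibitem{Mao} R. Mao, Asymptotic inequalities for $k$-ranks and their cumulation functions, J. Math. Anal. Appl. 409 (2014) 729--741.

\bibitem{Sagan} B.E. Sagan, Log concave sequences of symmetric functions and analogs of the Jacobi--Trudi determinants, Trans. Amer. Math. Soc. 329 (1992) 795--811.

\bibitem{Stanley} R.P. Stanley, Enumerative Combinatorics, Vol. 2, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
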